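# Schur–Weyl duality and sharp linkage for generalized blob algebras at all parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin and Woodcock proved a linkage principle for their generalized blob algebras and asked for a tensor space representation that is faithful in every specialization. We construct one in every level $d$ and prove a double centralizer theorem over an arbitrary commutative ring. This determines the centre and shows that linkage classes are exactly the blocks. The results concern the Martin–Woodcock algebra modulo torsion. For $q^4\ne1$ we determine exactly when this modification matters, and show that it is then unavoidable. At roots of unity we also identify all blocks, including singular ones, with Ext-algebras of parity sheaves.

## 1. Introduction

Fix $d\ge2$. Let $A=\mathbb Z[t^{\pm1},\lambda_1,\dots,\lambda_d]$, with fraction field $K$, and put $f(u)=\prod_i(u-\lambda_i)$. The cyclotomic Hecke algebra $H_n$ over $A$ is generated by $X_1,T_1,\dots,T_{n-1}$, subject to the type $B$ braid relations and
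$$(T_k-t)(T_k+1)=0,\qquad f(X_1)=0 .$$
Put $X_{k+1}=t^{-1}T_kX_kT_k$. The $X_k$ commute, and symmetric polynomials in them are central. Let $*$ be the anti-involution fixing the generators.

Martin and Woodcock [MW], in whose notation $t=q^2$ and $T_k=qg_k$, define $H_n^{\mathcal D}$ as the quotient of $H_n$ by the elements
$$\rho_l=(T_1-t)\prod_{j\ne l}(X_1-\lambda_j)(X_2-\lambda_j),\qquad 1\le l\le d .$$
Over $K$ this algebra is split semisimple. Its simple modules are indexed by the $\mu\in\mathbb N^d$ with sum $n$ and have dimension $m_\mu=n!/\prod\mu_i!$. Put $N_n=\sum_\mu m_\mu^2$.

The $A$-torsion of $H_n^{\mathcal D}$ acts as zero on every $A$-free module, including any tensor space defined over $A$. We therefore set
$$B_n=H_n^{\mathcal D}/(\text{torsion}),\qquad B_{n,R}=B_n\otimes_AR .$$
For $d=2$ this is the blob algebra.

### Previous results

* **Linkage.** For distinct $\lambda_i$, [MW] proves that standard modules with a common composition factor have weights in one orbit of an affine reflection group. It predicts that Kazhdan–Lusztig polynomials give their composition factors and Loewy layers.
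* **Decomposition numbers.** Bowman [Bo] proved the predicted multiplicities in characteristic $0$. Bowman, Cox and Hazi [BCH] proved the Libedinsky–Plaza conjecture [LP], which describes regular blocks by Soergel calculus in any characteristic. They assume that $t$ has order $e>d$ and that the $\lambda_i$ are distinct. Cellular bases are known under separation conditions on the $\lambda_i$ [Bo, LR].
* **Tensor space.** For $d=2$, the $4^n$-dimensional module of [MW] is always faithful [M], and is full tilting in quasi-hereditary cases [MR]. For general $d$, [MW] reports only unsuccessful attempts. The tensor space of [ATY] is not defined over $A$. The duality of Lacabanne and Vaz [LV] uses an infinite-dimensional module and generic parameters.
* **Related results.** Brundan and Kleshchev [BK], extending a theorem of Vust, proved a duality for degenerate cyclotomic Hecke algebras over $\mathbb C$. Cautis and Kamnitzer [CK] treat a related $K$-theoretic setting for generic quantum parameter. Hu, Mathas, Shi and Webster [HMSW] recently determined the centre of $H_n$ for $t\ne1$. This does not determine the centre of a quotient.

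### New results

Let $V=A[x]/(f)$, with basis $1,x,\dots,x^{d-1}$. Identify $P=V^{\otimes n}$ with the polynomials in $x_1,\dots,x_n$ of degree $<d$ in each variable. Let $X_1$ act on the first factor as multiplication by $x$. With $\sigma_k=(k,k+1)$, put
$$T_k\,p=t\,p+(x_{k+1}-tx_k)\,\frac{p-\sigma_kp}{x_k-x_{k+1}} .\tag{1}$$
This acts only on factors $k$ and $k+1$. It is the Cremmer–Gervais $R$-matrix [CG] in its known polynomial form (see [J]). Let $Z_R$ be the algebra of operators on $P_R=P\otimes_A R$ given by symmetric polynomials in $X_1,\dots,X_n$.

**Theorem A.** *Let $R$ be any commutative $A$-algebra.*

1. *The action on tensor space gives an isomorphism $B_{n,R}\cong\operatorname{End}_{Z_R}(P_R)$. In particular $P_R$ is faithful.*
2. *We have $\operatorname{End}_{B_{n,R}}(P_R)=Z_R$, and this is the centre of $B_{n,R}$. The monomial symmetric polynomials with all exponents $<d$ form a basis of it.*
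3. *$B_{n,R}$ is free of rank $N_n$, with an explicit cellular basis. The module $P_R$ is self-dual and has a filtration in which each cell module $\Delta_\mu$ occurs once.*

The rank $d^n=\sum m_\mu$ is the least possible for a faithful $A$-free module.

Now specialize to a field $\mathbb F$. Let $G$ be the reflection group of [MW]. It is generated by the maps $(\mu_i,\mu_j)\mapsto(\mu_j+c,\mu_i-c)$, for $i\ne j$ and $c\in\mathbb Z$ with $t^c\lambda_i=\lambda_j$.

**Theorem B.** *The modules $\Delta_\mu$ and $\Delta_\nu$ lie in the same block of $B_{n,\mathbb F}$ if and only if the multisets $\{t^r\lambda_i:0\le r<\mu_i\}$ and $\{t^r\lambda_i:0\le r<\nu_i\}$ are equal. If all $\lambda_i\ne0$, this holds if and only if $\nu\in G\mu$.*

*If the $\lambda_i$ are distinct and can be ordered so that $\lambda_j\ne t\lambda_i$ for $i<j$, then $B_{n,\mathbb F}$ is quasi-hereditary and $P_{\mathbb F}$ is a tilting module.*

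**Theorem C.** *Suppose that $t\ne\pm1$ and all $\lambda_i\neq0$ in $\mathbb F$. If $\lambda_i/\lambda_j\notin\{1,t^{\pm1}\}$ for all $i\ne j$, then $H^{\mathcal D}_{n,\mathbb F}=B_{n,\mathbb F}$ for all $n$. Otherwise $\dim H^{\mathcal D}_{n,\mathbb F}\ge n!$, so no family $U_0\otimes U^{\otimes n}$ with $U_0,U$ finite-dimensional can be faithful for all $n$.*

**Theorem D.** *Let $t$ have finite order $e\ge2$ in $\mathbb F$, and let $\lambda_i=t^{\kappa_i}$ with arbitrary integers $\kappa_i$. There is a closed union $\mathcal X=\bigsqcup_\mu\mathcal X_\mu$ of Schubert cells in partial affine flag varieties of $GL_d$, and a parity complex $E$ on it, such that*
$$B_{n,\mathbb F}\cong\operatorname{Ext}^\bullet(E,E).$$
*The simple modules $S_\nu$ correspond to the indecomposable parity sheaves $E_\nu$ occurring in $E$. Moreover $[\Delta_\mu:S_\nu]=h_{\mu\nu}(1)$, where*
$$h_{\mu\nu}(v)=\sum_j\dim H^{-\dim\mathcal X_\mu-j}(E_\nu)_\mu\,v^j$$
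*is the parabolic $p$-Kazhdan–Lusztig polynomial. If $\operatorname{char}\mathbb F=0$, $d<e$ and the $\lambda_i$ are distinct, then the coefficient of $v^j$ is the multiplicity of $S_\nu$ in $\operatorname{rad}^j\Delta_\mu/\operatorname{rad}^{j+1}\Delta_\mu$.*

Theorem A is the main result. To my knowledge, no tensor space faithful in all specializations was known for any $d\ge3$. Theorem B turns the linkage principle into an equivalence for all parameters. In the range covered by [Bo, BCH], this converse also follows from their decomposition numbers. Compared with [BCH], Theorem D allows singular weights, repeated $\lambda_i$ and $e\le d$. Its contribution is the algebra isomorphism, since the multiplicities are also accessible through the known geometry of affine Hecke algebras. I do not construct a *full* tilting tensor space.

The proof of Theorem A is elementary. It adapts the filtration argument of Ginzburg [Gi], the Garsia–Procesi basis for the cohomology of Springer fibres, and the light leaves and ladders of Libedinsky and Elias. Section 6 follows the strategy of [LR].

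## 2. Tensor space as functions on words

A *node* is a pair $(r,i)$ with row $r\ge1$ and column $1\le i\le d$. Nodes are ordered lexicographically. In formulas a node stands for its value $t^{r-1}\lambda_i\in A$, so $ts$ is the node following $s$ in its column.

Identify $\mu$ with the *shape* $\{(r,i):r\le\mu_i\}$. Its *addable* nodes are the $(\mu_i+1,i)$, and its *removable* nodes are the $(\mu_i,i)$ with $\mu_i>0$. For shapes of size $n$, write $\nu<\mu$ if the least node of their symmetric difference lies in $\nu$. This is a total order.

A word $w\in W=\{1,\dots,d\}^n$ builds a shape by adding, at step $k$, a node $x_k(w)$ to column $w_k$. Let $w[k]$ be the shape after $k$ steps, and let $W_\mu=\{w:w[n]=\mu\}$. Polynomials in $x_1,\dots,x_n$ thus define functions on $W$. Put
$$\omega(w)=\prod_{k=1}^n\ \prod_{\substack{a\text{ addable to }w[k-1]\\ a\ne x_k(w)}}(x_k(w)-a),\qquad \langle p,p'\rangle=\sum_{w\in W}\frac{p(w)p'(w)}{\omega(w)} .$$

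**Lemma 1.** *Evaluation identifies $P$ with the ring of all polynomial functions on $W$, so that $P_K=K^W$. The operators above make $P$ a $B_n$-module in which $X_k$ is multiplication by $x_k$ and*
$$((T_k-t)p)(w)=\gamma_k(w)\big(p(w)-p(\sigma_kw)\big),\qquad\gamma_k=\frac{x_{k+1}-tx_k}{x_k-x_{k+1}} .\tag{2}$$
*The form is $A$-valued on $P$, and $\langle hp,p'\rangle=\langle p,h^*p'\rangle$.*

*Proof.* We have
$$f_k(u):=\prod_{a\text{ addable to }w[k]}(u-a)=f(u)\prod_{l\le k}\frac{u-tx_l(w)}{u-x_l(w)} .$$
Expanding in $u^{-1}$ shows that the coefficients of $f_k$ are polynomials over $A$ in $x_1,\dots,x_k$. The monic relations $f_{k-1}(x_k)=0$, used for $k=n,\dots,1$, reduce any polynomial function to an element of $P$.

For a fixed prefix of length $n-1$, the function $x_n$ takes $d$ distinct values. By induction on $n$, evaluation is therefore injective on $P$. By Lagrange interpolation, $\sum_wp(w)/\omega(w)$ is the coefficient of $(x_1\cdots x_n)^{d-1}$ in $p\in P$. Hence the form is $A$-valued.

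Formula (1) and multiplication by the $x_k$ define the usual polynomial representation of the affine Hecke algebra. If $w_k\ne w_{k+1}$, exchanging these letters exchanges $x_k(w)$ and $x_{k+1}(w)$. If $w_k=w_{k+1}$, then $\gamma_k(w)=0$. This proves (2), so the action descends to functions. Also, (1) preserves the degree bounds defining $P$.

Clearly $f(x_1)=0$ on $W$. The polynomial factor of $\rho_l$ commutes with $T_1$ and vanishes unless $w_1=w_2=l$, in which case $\gamma_1(w)=0$. So $\rho_l$ acts as zero. Since $P$ is free, the action factors through $B_n$.

Finally, let $a=x_k(w)$ and $b=x_{k+1}(w)$ lie in different columns. Then $\omega(w)$ is $(a-b)(b-ta)$ times a factor unchanged by $\sigma_k$. So $\gamma_k/\omega$ is $\sigma_k$-invariant, and $T_k$ is self-adjoint. ∎

By (2), $K^W=\bigoplus_\mu K^{W_\mu}$ as modules. Comparing the eigenvalues of the $X_k$ shows that $K^{W_\mu}$ is the generic simple module labelled by $\mu$.

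## 3. A basis adapted to the centre

Write $\doteq$ for equality up to a factor $\pm t^j$. For a polynomial $g(u)$, a finite set of nodes $S$ and a node $a$, let $g[S;a]$ be the value at $u=a$ of the quotient of $g$ on division by $\prod_{s\in S}(u-s)$. No denominators occur, and
$$g=\prod_{s\in S'}(u-s),\quad S\subseteq S'\quad\Longrightarrow\quad g[S;a]=\prod_{s\in S'\setminus S}(a-s).\tag{3}$$

Take $g(u)=\prod_k(u-x_k)$ and define the symmetric polynomial
$$z_\mu=\prod_{a\text{ addable to }\mu}g\big[\{s\in\mu:s<a\};\,a\big].$$
For the least shape, $z_\mu=1$. By (3), the value of $z_\mu$ on $W_\mu$ is
$$\zeta_\mu=\prod_{a\text{ addable to }\mu}\ \prod_{s\in\mu,\ s>a}(a-s)\ne0 .$$

Moreover, $z_\mu$ vanishes on $W_\nu$ for $\nu<\mu$. Indeed, the least node $a$ of the symmetric difference is addable to $\mu$. The shape $\nu$ contains $a$ and all smaller nodes of $\mu$, so the factor indexed by $a$ is zero.

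For $v,w\in W_\mu$, write $v\prec w$ if $x_k(v)>x_k(w)$ at the last position $k$ where the words differ. Put
$$p_w=\prod_{k=1}^n\ \prod_{\substack{y\text{ removable from }w[k]\\ y>x_k(w)}}(x_k-y).$$
Then $p_w(w)\ne0$, and $p_w(v)=0$ for $v\prec w$.

**Proposition 2.** *The elements $z_\mu p_w$, for all $\mu$ and $w\in W_\mu$, form an $A$-basis of $P$. The form on $P$ is perfect.*

*Proof.* Let $\mu$ be obtained from a shape $\eta$ by adding a node $s$. We claim that
$$\zeta_\mu\prod_{\substack{y\text{ removable from }\mu\\y>s}}(s-y)\ \doteq\ \zeta_\eta\prod_{\substack{a\text{ addable to }\eta\\a<s}}(s-a).\tag{4}$$
The only factors of $\zeta$ that change pair the column of $s$ with another column $j$. Let $a$ be the addable node of column $j$.

* If $a<s$, the only change is the new factor $a-s$.
* If $a>s$, let $y_1<\dots<y_m$ be the nodes of $\mu$ in column $j$ that exceed $s$. Nothing changes if $m=0$. Otherwise $\prod_{i=1}^m(s-y_i)$ is replaced by $\prod_{i=2}^m(ts-y_i)=t^{m-1}\prod_{i=1}^{m-1}(s-y_i)$. This loses the factor $s-y_m$, and $y_m$ is removable.

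This proves (4). Multiplying (4) along a word $w\in W_\mu$ gives
$$\zeta_\mu p_w(w)\doteq\omega^-(w),$$
where $\omega^-(w)$ is the product of those factors of $\omega(w)$ with $a<x_k(w)$.

For each prefix of length $k-1$, the difference of each pair of addable nodes occurs $d^{n-k}$ times in $\prod_w\omega^-(w)$. Up to sign, it occurs twice as often in $\prod_w\omega(w)$. Hence $\prod_w\omega^-(w)^2=\pm\prod_w\omega(w)$.

Order words first by shape and then by $\prec$. The matrix of values of the $z_\mu p_w$ is triangular. Their Gram determinant is therefore $\doteq\prod_w\omega^-(w)^2/\omega(w)$, a unit.

This Gram matrix equals $M^{\mathsf T}\Gamma M$, where $\Gamma$ is the Gram matrix of the monomial basis and $M$ expresses our elements in that basis. Both matrices have entries in $A$, so both are invertible over $A$. ∎

Let $P^{\ge\mu}$ be the submodule of functions vanishing on all shapes $<\mu$. By triangularity, it has the basis $\{z_\nu p_w:\nu\ge\mu\}$. It contains $z_\mu P$, so
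$$z_\mu P\subseteq\sum_{w\in W_\mu}Az_\mu p_w+\sum_{\nu>\mu}z_\nu P .\tag{5}$$
Let $\nabla_\mu$ be the module of restrictions of elements of $P$ to $W_\mu$. By (5), it is free on the $p_w$. Multiplication by $z_\mu$ identifies it with $P^{\ge\mu}/P^{>\mu}$.

Define $\Delta_\mu=\operatorname{Hom}_A(\nabla_\mu,A)$, a left module via $*$. Since $P$ is self-dual, it is filtered both by the $\nabla_\mu$ and by the $\Delta_\mu$, each occurring once. All these modules are free, so the filtrations survive base change.

## 4. Two families of Hecke operators

Fix $\mu$ and let $\mu^r$ be its $r$-th row. Cut $\{1,\dots,n\}$ into consecutive intervals $I_1,I_2,\dots$ of sizes $|\mu^1|,|\mu^2|,\dots$. A *row word* of $\mu$ is a word whose steps in $I_r$ add the nodes of $\mu^r$, in any order, for every $r$. With products over pairs $k<l$ in the same interval, put
$$D=\prod(x_l-tx_k),\qquad D_0=\prod(x_k-x_l),\qquad c_\mu(p)=\sum_{w\text{ row word}}\frac{p(w)}{D_0(w)} .$$

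Let $\mathfrak S_I$ be the Young subgroup of these intervals, with longest element $\sigma_0$. The element $\mathrm{Alt}_\mu=\sum_{\sigma\in\mathfrak S_I}(-t)^{\ell(\sigma_0)-\ell(\sigma)}T_\sigma$ acts on polynomials by the standard formula
$$\mathrm{Alt}_\mu\,p=\frac{D}{D_0}\sum_{\sigma\in\mathfrak S_I}\operatorname{sgn}(\sigma)\,\sigma p .\tag{6}$$
Indeed, it is right divisible by $T_k-t$ for each $\sigma_k\in\mathfrak S_I$. It is therefore a rational function times $\sum\operatorname{sgn}(\sigma)\sigma$. Comparing coefficients of $\sigma_0$ identifies that function as $D/D_0$.

The polynomial $D_0^{-1}\sum\operatorname{sgn}(\sigma)\sigma p$ has the value $c_\mu(p)$ at every row word. In particular $c_\mu$ is $A$-valued on $P$.

Let $Q_r=\{(r,j):\mu_j\ge r-1\}$. This consists of $\mu^r$ and the addable nodes in row $r$. Let $g_r(u)$ be the quotient of $\prod_{s\in Q_r}(u-s)$ on division by $\prod_{k\in I_r}(u-x_k)$. Define
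$$\theta_\mu=\prod_r\prod_{s\in\mu^r}g_r\big[\{a\in Q_r\setminus\mu^r:a<s\};\,s\big],\qquad h_\mu=\theta_\mu(X)\,\mathrm{Alt}_\mu\in H_n .$$
Since $\theta_\mu$ is $\mathfrak S_I$-invariant, $h_\mu^*=h_\mu$. By (3), its value at every row word is $\theta_\mu^0=\prod(s-a)$. This product is over $s\in\mu$ and addable nodes $a>s$ in the same row as $s$.

**Lemma 3.** *The function $h_\mu p$ vanishes on all shapes $>\mu$. With a sign depending only on $\mu$,*
$$\langle z_\mu h_\mu p,p'\rangle=\pm\,c_\mu(p)\,c_\mu(p').\tag{7}$$

*Proof.* Suppose that $w$ has shape $\nu\ge\mu$ and $(h_\mu p)(w)\ne0$. We show that $w$ is a row word of $\mu$. By (6), $\theta_\mu(w)D(w)\ne0$. Since $D(w)\neq0$, no letter is repeated within an interval.

Assume inductively that the steps before $I_r$ build the first $r-1$ rows of $\mu$, and that $\nu$ agrees with $\mu$ in those rows. The steps in $I_r$ then add a set $S\subseteq Q_r$, and $g_r=\prod_{a\in Q_r\setminus S}(u-a)$ at $w$. Suppose $S\ne\mu^r$, and let $s$ be the least node of their symmetric difference.

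* If $s\in\mu^r$, the factor of $\theta_\mu$ indexed by $s$ vanishes, by (3).
* If $s\in S$, then $\nu$ contains $s$ and all smaller nodes of $\mu$, so $\nu<\mu$.

Both are impossible, so $S=\mu^r$. Row $r$ of $\nu$ contains $\mu^r$, and equals it because $\nu\ge\mu$. This completes the induction.

Thus only row words contribute to (7). At a row word, $(h_\mu p)(w)=\theta_\mu^0D(w)c_\mu(p)$.

At a step $k\in I_r$ of a row word, the other addable nodes are the $tx_l$ for $l<k$ in $I_r$, the $x_l$ for $l>k$ in $I_r$, and the addable nodes of $\mu$ in rows $\le r$. Therefore
$$\omega(w)=\pm D(w)D_0(w)\,\zeta_\mu\theta_\mu^0,$$
with a sign independent of $w$. Substituting gives (7). ∎

Next we define $L_w\in H_n$ recursively, with $L_\varnothing=1$. Let $w\in W_\mu$ have last node $s$ in row $r$. Let $b=\max I_r$, and let $w'$ be $w$ without its last letter. Put
$$L_w=(T_b-t)(T_{b+1}-t)\cdots(T_{n-1}-t)\Big(\prod_{\substack{y\in\mu^r\text{ removable}\\y<s}}(X_n-y)\Big)L_{w'},\qquad\xi_w=c_\mu\circ L_w .$$

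**Lemma 4.** *The matrix $(\xi_w(p_v))_{v,w\in W_\mu}$ is invertible over $A$. Thus the $\xi_w$ form a basis of $\Delta_\mu$.*

*Proof.* Let $\delta_v$ denote evaluation at $v$. We prove by induction on $n$ that
$$\xi_w=\sum_{v\preceq w}\alpha_v\delta_v\quad\text{with}\quad\alpha_w\doteq p_w(w)^{-1}.\tag{8}$$
This makes the matrix triangular with units on the diagonal.

By (2), $\delta_v\circ(T_k-t)=\gamma_k(v)(\delta_v-\delta_{\sigma_kv})$. Use this to expand $c_\mu\circ(T_b-t)\cdots(T_{n-1}-t)$. Each word that occurs arises from a row word by performing some of the swaps $\sigma_b,\dots,\sigma_{n-1}$, in that order. Its last node is removable and started in a position $\ge b$, so lies in a row $\ge r$. After composing with the polynomial in $X_n$, only words with last node $\ge s$ remain.

The last node is $s$ exactly when $s$ started in position $b$ and every swap was made. Deleting $s$ identifies these terms with the row words of $\mu\setminus\{s\}$. Compare the coefficient of such a term with the corresponding coefficient in $c_{\mu\setminus\{s\}}$. The denominator $D_0$ and the swaps contribute the extra factor
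$$\prod_{y\in\mu^r\setminus\{s\}}\frac1{y-s}\ \prod_{\substack{y\in\mu\\ \operatorname{row}(y)>r}}\frac{y-ts}{y-s}\ \doteq\prod_{\substack{y\ne s\text{ removable}\\ \operatorname{row}(y)\ge r}}\frac1{y-s},$$
because the product telescopes in each column. The polynomial in $X_n$ cancels the factors with $y<s$. What remains is $\doteq$ the inverse of the $k=n$ factor of $p_w(w)$.

Finally, $L_{w'}$ changes neither the shape nor the last letter. Terms whose last node exceeds $s$ therefore remain $\prec w$. The induction hypothesis applies to the other terms and gives (8). ∎

## 5. Proofs of Theorems A and B

**Proof of Theorem A.** For $v,w\in W_\mu$, define an element of $B_n$ and a linear functional on endomorphisms of $P$ by
$$C^\mu_{vw}=L_v^*h_\mu L_w,\qquad\Phi^\mu_{vw}(\varphi)=\langle z_\mu\varphi(p_w),p_v\rangle .$$
Hecke operators preserve shapes, so Lemma 3 gives
$$\Phi^\nu_{v'w'}(C^\mu_{vw})=\begin{cases}0&\text{if }\nu>\mu,\\ \pm\,\xi_v(p_{v'})\,\xi_w(p_{w'})&\text{if }\nu=\mu.\end{cases}\tag{9}$$
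By Lemma 4, this $N_n\times N_n$ matrix is invertible over $A$, hence over $R$.

We claim that the functionals $\Phi$ are jointly injective on $\operatorname{End}_{Z_R}(P_R)$. Suppose they all kill $\varphi$. We prove $z_\mu\varphi=0$ by downward induction on $\mu$. Assume $z_\nu\varphi=0$ for all $\nu>\mu$, and consider
$$\beta(p,p')=\langle\varphi(z_\mu p),p'\rangle=\langle\varphi(p),z_\mu p'\rangle .$$
Apply (5) to $z_\mu p$ in the first expression, and then to $z_\mu p'$ in the second. Terms involving $z_\nu$ with $\nu>\mu$ contribute zero. So $\beta(p,p')$ is a linear combination of the values $\Phi^\mu_{vw}(\varphi)=0$. The form is perfect, so $z_\mu\varphi=0$. For the least shape $z_\mu=1$, and we obtain $\varphi=0$.

Together with (9), this shows that the $C^\mu_{vw}$ act as an $R$-basis of $\operatorname{End}_{Z_R}(P_R)$, for every $R$. For $R=A$, the torsion-free module $B_n$ of rank $N_n$ thus surjects onto a free module of rank $N_n$. This surjection must be an isomorphism. Hence the $C^\mu_{vw}$ form a basis of $B_n$, and part 1 follows.

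For part 2, let $\varphi$ commute with $B_{n,R}$ and put $z=\varphi(1)\in P_R$. Then $T_kz=tz$ for all $k$. Since $x_{k+1}-tx_k$ is not a zero divisor in $R[x_1,\dots,x_n]$, formula (1) shows that $z$ is symmetric. The vector $1$ generates $P_R$, so $\varphi=z(X)$. Thus evaluation at $1$ identifies $\operatorname{End}_{B_{n,R}}(P_R)=Z_R$ with the symmetric elements of $P_R$. By faithfulness, this algebra is the centre.

For part 3, note that $(C^\mu_{vw})^*=C^\mu_{wv}$. By (9), the span $J_{<\mu}$ of the $C^\nu$ with $\nu<\mu$ is the common kernel in $B_n$ of the $\Phi^\nu$ with $\nu\ge\mu$. Given $h\in B_n$, write $\xi_w\circ h=\sum_{w'}r_{w'}\xi_{w'}$ with $r_{w'}\in A$. Lemma 3 gives
$$C^\mu_{vw}h\equiv\sum_{w'}r_{w'}C^\mu_{vw'}\pmod{J_{<\mu}} .$$
So the basis is cellular [GL], with cell modules $\Delta_\mu$. The statements about $P_R$ were proved in Section 3. ∎

**Proof of Theorem B.** The centre $Z_{\mathbb F}$ acts on $\Delta_\mu$ by evaluating symmetric polynomials at the nodes of $\mu$. Two characters of a finite-dimensional commutative algebra belong to the same primitive idempotent exactly when they are equal. This proves the first assertion.

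Suppose all $\lambda_i\neq0$. The classes of parameters modulo $t^{\mathbb Z}$ can be treated separately, so assume $\lambda_i=\lambda t^{\kappa_i}$. Let $e$ be the order of $t$, with $e=0$ for infinite order. For $c\in\mathbb Z/e$, let $\alpha_c$ count the nodes of $\mu$ with value $\lambda t^c$. Then
$$\alpha_{c-1}-\alpha_c=\#\{i:\mu_i+\kappa_i\equiv c\}-\#\{i:\kappa_i\equiv c\}.$$
So knowing $\alpha$ is equivalent to knowing $\sum\mu_i$ and the multiset of the $\mu_i+\kappa_i$ modulo $e$. These data classify the orbits of $\mu+\kappa$ under permutations and translations by $e$ times the root lattice. This is the action of $G$.

For quasi-heredity it suffices that every cell form is nonzero [GL]. By (7), every polynomial $p$ satisfies
$$h_\mu\,p(X)\,h_\mu\equiv\theta^0_\mu\,c_\mu(pD)\,h_\mu\pmod{J_{<\mu}} .$$
By Lemmas 3 and 4, $h_\mu$ represents a nonzero element of the $\mu$-th cell layer over $\mathbb F$.

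If the $\lambda_i$ are distinct, then $\theta_\mu^0\ne0$, and the row words give distinct points of $\mathbb F^n$ at which $D_0\ne0$. The ordering hypothesis gives a row word at which $D\ne0$. By interpolation we can choose $p$ with $c_\mu(pD)\ne0$, so the cell form is nonzero. The two filtrations of Section 3 show that $P_{\mathbb F}$ is tilting. ∎

## 6. Proof of Theorem C

Suppose first that $\lambda_j\in\{\lambda_i,t^{-1}\lambda_i\}$ for some $j\ne i$. Map $H_{n,\mathbb F}$ onto the type $A$ Hecke algebra by $X_1\mapsto\lambda_i$. This kills $\rho_l$ for $l\ne i$. It also kills $\rho_i$, because
$$(X_1-\lambda_j)(X_2-\lambda_j)(T_1-t)\longmapsto(\lambda_i-\lambda_j)(t^{-1}\lambda_i-\lambda_j)(T_1-t)=0 .$$
Hence $\dim H^{\mathcal D}_{n,\mathbb F}\ge n!$.

Now suppose that $\Lambda=\{\lambda_i\}$ has $d$ elements and $\Lambda\cap t\Lambda=\varnothing$. By Theorem A it suffices to show $\dim H^{\mathcal D}_{n,\mathbb F}\le N_n$. We may assume that $\mathbb F$ is algebraically closed.

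Let $M$ be a finite-dimensional module for the affine Hecke algebra. A *weight* is a tuple $\iota$ whose generalized eigenspace $M_\iota$ for $(X_1,\dots,X_n)$ is nonzero. The intertwiner $\phi_k=T_k(X_k-X_{k+1})+(t-1)X_{k+1}$ satisfies
$$\phi_kX_l=X_{\sigma_k(l)}\phi_k,\qquad\phi_k^2=(X_{k+1}-tX_k)(X_k-tX_{k+1}).$$
We use three standard facts about a weight $\iota$.

* **(F1)** If $\iota_{k+1}\ne t^{\pm1}\iota_k$, then $\phi_k:M_\iota\to M_{\sigma_k\iota}$ is bijective.
* **(F2)** If $\iota_k=\iota_{k+1}$, then $X_k$ is not scalar on $M_\iota$. Indeed, $T_k$ preserves $M_\iota$. If $X_k$ were scalar there, the eigenvalues of $X_{k+1}=t^{-1}\iota_kT_k^2$ would lie in $\{t^{\pm1}\iota_k\}$.
* **(F3)** Suppose $\sigma_k\iota$ is not a weight, so that $\phi_k=0$ on $M_\iota$. If $\iota_{k+1}=t\iota_k$, then $X_{k+1}=tX_k$ and $T_k=t$ on $M_\iota$. If $\iota_{k+1}=t^{-1}\iota_k$, then $T_k=-1$ on $M_\iota$. This uses $t^2\ne1$.

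Call $M$ *$\Lambda$-admissible* if $\prod_{\lambda\in\Lambda}(X_1-\lambda)=0$ on $M$ and no weight begins $(\lambda,t^{-1}\lambda)$. Every $H^{\mathcal D}_{n,\mathbb F}$-module is admissible. Indeed, by (F3), $\rho_l$ would act invertibly on a weight space beginning $(\lambda_l,t^{-1}\lambda_l)$.

Let $M\ne0$ be admissible. Say that a weight *begins with* $C\subseteq\Lambda$ if its first $|C|$ entries are the elements of $C$. By (F1) these entries can be reordered freely. Since $X_1$ is semisimple, $X_1,\dots,X_{|C|}$ are scalars on such a weight space.

**Step 1.** *If a weight begins with $C$, its next entry $y$ lies in $(\Lambda\setminus C)\cup tC$.*

By reordering and (F2), $y\notin C$. Suppose $y\notin\Lambda\cup tC$. If $ty\notin C$, then (F1) moves $y$ to the first position. If $ty\in C$, put $ty$ first and move $y$ to the second position. Both contradict admissibility.

**Step 2.** Order subsets of $\Lambda$ by the rule used for shapes, so that proper supersets are smaller. Let $C$ be the least subset with which a weight begins, and put $m=|C|$. Let $M'$ be the sum of the weight spaces beginning with $C$ in column order. *Then $M'$ is $tC$-admissible for the affine Hecke algebra on the last $n-m$ strands.*

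By Step 1 and minimality, the entry following $C$ is $t\lambda$ for some $\lambda\in C$. Reorder $C$ so that $\lambda$ is last. Exchanging $\lambda$ and $t\lambda$ would violate Step 1. So (F3) gives $X_{m+1}=t\lambda$ and $T_m=t$ on this weight space.

If the next entry were $\lambda$, exchanging positions $m+1$ and $m+2$ would also violate Step 1. Then $T_{m+1}=-1$ on this space, and the braid relation would force $t=-1$. This proves the claim.

Let $\iota^\nu$ list the values of the nodes of $\nu$ in increasing node order. Iterating Step 2 constructs, row by row, the least shape $\mu$ for which $\iota^\mu$ is a weight of $M$. In particular such a shape exists, and all the $X_k$ are scalars on $M_{\iota^\mu}$.

**Step 3.** *Every $v\in M_{\iota^\mu}$ generates a submodule of dimension at most $m_\mu$.*

This submodule is spanned by the $T_\sigma v$. The span of the $T_\tau v$ with $\ell(\tau)<\ell(\sigma)$ is stable under the $X_k$. Modulo this span, the $X_k$ act on $T_\sigma v$ by the entries of $\sigma\iota^\mu$. So if $\sigma\iota^\mu$ is not a weight, then $T_\sigma v$ is a combination of shorter terms.

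Suppose $\sigma$ reverses the order of two nodes $s,ts$ of $\mu$, in positions $a<b$. Write $\sigma=\sigma'\tau$ with lengths adding, where $\tau$ permutes $[a,b]$ and $\sigma'$ is increasing on $[a,b]$. Then $\tau$ also reverses these nodes. We claim that $\tau\iota^\mu$ is not a weight.

Suppose it is. Using Step 2 to remove earlier rows, we may assume $s=\lambda\in\Lambda$. Each entry before $t\lambda$ in $\tau\iota^\mu$ is then either in $\Lambda\setminus\{\lambda\}$, or of the form $t\lambda'$ with $\lambda'\in\Lambda\setminus\{\lambda\}$ occurring still earlier. The only such entry that can stop $t\lambda$ from moving left by (F1) is an element $t^2\lambda\in\Lambda$.

If there is no such entry, $t\lambda$ moves to the first position. If there is one, it is preceded by neither $t\lambda$ nor $t^3\lambda$. It therefore moves to the first position, and then $t\lambda$ moves to the second. Both cases contradict admissibility, proving the claim.

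So $T_\sigma v=T_{\sigma'}T_\tau v$ is a combination of shorter terms. Only the $m_\mu$ permutations that preserve the order within each column are needed.

**Conclusion.** Let $\varepsilon_\mu\in H^{\mathcal D}_{n,\mathbb F}$ be the idempotent of the weight $\iota^\mu$. It is a polynomial in the $X_k$, so it is fixed by $*$. Every nonzero module has some weight $\iota^\mu$, so these idempotents generate the unit ideal.

Let $M$ be the quotient algebra by the $\varepsilon_\nu$ with $\nu<\mu$. If $\varepsilon_\mu\neq0$ in $M$, then Step 3 applied to the regular module gives $\dim M\varepsilon_\mu\le m_\mu$. Applying $*$ gives $\dim\varepsilon_\mu M\le m_\mu$. Hence $\dim M\varepsilon_\mu M\le m_\mu^2$. Summing over $\mu$ proves the bound. ∎

## 7. Proof of Theorem D

We use four published results. Sheaves have coefficients in $\mathbb F$ and live on a closed finite union of Schubert cells in partial affine flag varieties.

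* **(G1)** Each cell closure supports a unique indecomposable parity sheaf $E_\nu$ extending $\mathbb F[\dim\mathcal X_\nu]$. For parity complexes $F,F'$ there is a graded isomorphism $\operatorname{Ext}^\bullet(F,F')\cong\bigoplus_\mu\operatorname{Ext}^\bullet(i_\mu^*F,i_\mu^!F')$, where $i_\mu$ is the inclusion of a cell [JMW].
* **(G2)** Hypercohomology is faithful on Ext-groups between parity complexes [AR, §4].
* **(G3)** In characteristic $0$, $E_\nu=\mathrm{IC}_\nu$ and the Ext-algebra of $\bigoplus_\nu\mathrm{IC}_\nu$ is Koszul ([BGS, §4.4], with the purity theorem of [KL]).
* **(G4)** For $t\ne1$, the dimensions of the weight spaces of a finite-dimensional affine Hecke module determine its composition factors [Gr].

**The varieties.** Grade $\mathbb C((z))^d$, with basis $b_i$, by $\deg z^{-r}b_i=\kappa_i+r-1\in\mathbb Z/e$. Put $\mathcal L_0=\mathbb C[[z]]^d$. Let $\mathcal X$ be the variety of graded lattices $\mathcal L\supseteq\mathcal L_0$ with $\dim\mathcal L/\mathcal L_0=n$.

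A graded lattice is equivalent to the periodic chain of $\mathbb C[[z^e]]$-lattices $z^c\mathcal L^{(c)}$, where $\mathcal L^{(c)}$ is its part of degree $c$. So $\mathcal X$ is closed in a disjoint union of partial affine flag varieties of $GL_d$. It is stable under an Iwahori subgroup that fixes $\mathcal L_0$ and contains the diagonal torus. Its cells $\mathcal X_\mu$ are the orbits of the monomial lattices $\mathcal L_0+\langle z^{-r}b_i:(r,i)\in\mu\rangle$.

Let $Y$ be the variety of chains $\mathcal L_0\subset\dots\subset\mathcal L_n$ of graded lattices with one-dimensional steps, and let $\pi:Y\to\mathcal X$ record $\mathcal L_n$. The degrees $\mathbf i=(i_1,\dots,i_n)$ of the steps decompose $Y$ into iterated projective bundles $Y_{\mathbf i}$. Put $E=\bigoplus_{\mathbf i}\pi_*\mathbb F_{Y_{\mathbf i}}[\dim Y_{\mathbf i}]$. This complex is self-dual.

**The fibres.** The fibre of $Y_{\mathbf i}$ over the monomial lattice $\mu$ has an affine paving indexed by the words in $W_\mu$ with degrees $\mathbf i$. This is Spaltenstein's induction, as follows.

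The lattice $\mathcal L_{n-1}$ is the kernel of a functional on the span of the removable nodes of degree $i_n$. Order these nodes by increasing column length, and stratify the functionals by their first nonzero coordinate $j$. The strata are affine spaces. Adding multiples of the generator of column $j$ to the generators of later columns gives automorphisms of $\mathcal L_n/\mathcal L_0$. These trivialize the family over the stratum. Its fibre is the one for $\mu$ with a node removed from column $j$.

Hence $E$ is a parity complex whose stalk and costalk at $\mu$ have dimension $m_\mu$. By (G1), $\dim\operatorname{Ext}^\bullet(E,E)=N_n$.

**The cohomology.** Put $y_k=c_1(\mathcal L_k/\mathcal L_{k-1})$. We claim that $x_k\mapsto t^{i_k}(1+y_k)$ on $Y_{\mathbf i}$ defines a ring isomorphism $P_{\mathbb F}\cong H^\bullet(Y;\mathbb F)$.

Assume this for chains of length $k$. Let $\chi_c(v)$ be the monic polynomial whose roots are the Chern roots of the degree $c$ part of $z^{-1}\mathcal L_k/\mathcal L_k$. The Whitney formula gives
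$$\chi_c(v)=v^{\#\{i:\kappa_i\equiv c\}}\prod_{l\le k,\ i_l=c-1}(v-y_l)\Big/\prod_{l\le k,\ i_l=c}(v-y_l).$$
So the polynomial $f_k$ of Lemma 1 factors as
$$f_k(u)=\prod_{c\in\mathbb Z/e}t^{c\deg\chi_c}\chi_c(t^{-c}u-1).$$
Modulo nilpotents the factors are powers of the distinct polynomials $u-t^c$, so they are comaximal. The next ring $P$ is obtained by adjoining a root of $f_k$. The Chinese remainder theorem and the projective bundle formula now give the induction step.

**The isomorphism.** Symmetric polynomials in the $x_k$ become polynomials in the Chern classes of the graded parts of $\mathcal L_n/\mathcal L_0$. These classes come from $\mathcal X$. The action on hypercohomology therefore defines a homomorphism
$$\operatorname{Ext}^\bullet(E,E)\longrightarrow\operatorname{End}_{Z_{\mathbb F}}(P_{\mathbb F})=B_{n,\mathbb F}.$$
It is injective by (G2). Both sides have dimension $N_n$, so it is an isomorphism.

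The weight idempotents correspond to the projections onto the summands of $E$ indexed by $\mathbf i$. By the paving, the stalk of $E$ at $\mu$ has the same weight multiplicities as $\Delta_\mu$. By (G4), it has the same composition factors. Applying a primitive idempotent that projects onto a shift of $E_\nu$ gives $[\Delta_\mu:S_\nu]=h_{\mu\nu}(1)$.

**Loewy layers.** Under the final hypotheses some residue modulo $e$ is missed by the $\kappa_i$. The ordering required in Theorem B therefore exists. So the algebra is quasi-hereditary, and every $E_\nu$ occurs in $E$.

The square matrix $(h_{\mu\nu}(1))$ is unitriangular for the closure order. Only the identity permutation selects nonzero entries from all its rows, so $S_\mu$ is the head of $\Delta_\mu$. Hence the matrix is also unitriangular for our order on shapes.

By (G3), $B_{n,\mathbb F}$ is Morita equivalent to a Koszul algebra. By (G1), its graded Cartan matrix is $h^{\mathsf T}h$, where $h=(h_{\mu\nu}(v))$. Filtering the graded projectives by standard modules gives another factorization $(h'')^{\mathsf T}h'$ into unitriangular matrices, in which $h'$ is the graded decomposition matrix. Such a factorization is unique, so $h'=h$.

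A Koszul algebra is generated in degrees $0$ and $1$, and a standard module is generated by its head in degree $0$. Its radical filtration is therefore its grading filtration. ∎

## 8. Two further questions of Martin and Woodcock

The first is the localization property (I2 in [MW]) that motivated their search for a tensor space.

**Corollary 5.** *Suppose $\prod_{j\le d}(1+t+\dots+t^{j-1})$ is invertible in $R$, and let $\varepsilon$ be the sign idempotent on the last $d$ strands. Then $\varepsilon B_{n+d,R}\,\varepsilon\cong B_{n,R}$.*

*Proof.* By (6), $\varepsilon$ has rank one on $V^{\otimes d}$, with image spanned by $\prod_{k<l}(x_l-tx_k)$. By faithfulness, $b\mapsto b\varepsilon$ is a well-defined injective homomorphism in every such specialization.

The spanning function is nonzero exactly when the last $d$ letters are distinct. So $\varepsilon$ has rank $m_{\mu-(1,\dots,1)}$ on $K^{W_\mu}$, interpreted as zero if some $\mu_i=0$. Over the corresponding localization of $A$, both algebras are therefore projective of rank $N_n$. A map between them that is injective over every residue field is an isomorphism. Base change gives the result for $R$. ∎

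Second, [MW] conjectures a basis consisting of the $X^aT_\sigma$ with $a\in\{0,\dots,d-1\}^n$, where strands with equal exponents do not cross in $\sigma$.

**Corollary 6.** *This set is a basis over $K$, but not in every specialization.*

*Proof.* For fixed $a$, the allowed $\sigma$ correspond bijectively to the rearrangements $a\sigma$ of $a$. So the set has $N_n$ elements. Since $B_n$ is free, it suffices to prove independence in one specialization.

Take $t=1$ and $\lambda_i=z^{i-1}$ in $\mathbb Q(z)$. Then $P$ becomes the space of functions on $\{0,\dots,d-1\}^n$, and $X^aT_\sigma$ has entry $z^{a\cdot u}$ in position $(u,u\sigma)$. Form the square matrix of these entries, with rows $(a,\sigma)$ and columns $(u,u')$, where $u'$ is a rearrangement of $u$.

Each tuple occurs equally often as an $a$ and as a $u$. We have $2a\cdot u\le|a|^2+|u|^2$, with equality only for $u=a$. So the determinant has a unique term of highest degree, which matches $(a,\sigma)$ with $(a,a\sigma)$. It is therefore nonzero.

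For $d=n=2$, formula (2) shows that $(X_1+X_2-\lambda_1-\lambda_2)(T_1-t)=0$. When $\lambda_1+\lambda_2=0$, this is a linear relation among the proposed basis elements $X_1,X_2,X_1T_1,X_2T_1$. ∎

## References

* [AR] P. Achar, L. Rider, *Parity sheaves on the affine Grassmannian and the Mirković–Vilonen conjecture*, arXiv:1305.1684.
* [ATY] S. Ariki, T. Terasoma, H. Yamada, *Schur–Weyl reciprocity for the Hecke algebra of $(\mathbb Z/r\mathbb Z)\wr S_n$*, J. Algebra 178 (1995).
* [BGS] A. Beilinson, V. Ginzburg, W. Soergel, *Koszul duality patterns in representation theory*, J. Amer. Math. Soc. 9 (1996).
* [Bo] C. Bowman, *The many integral graded cellular bases of Hecke algebras of complex reflection groups*, Amer. J. Math. 144 (2022).
* [BCH] C. Bowman, A. Cox, A. Hazi, *Path isomorphisms between quiver Hecke and diagrammatic Bott–Samelson endomorphism algebras*, arXiv:2005.02825.
* [BK] J. Brundan, A. Kleshchev, *Schur–Weyl duality for higher levels*, arXiv:math/0605217.
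* [CK] S. Cautis, J. Kamnitzer, *Quantum K-theoretic geometric Satake*, arXiv:1509.00112.
* [CG] E. Cremmer, J.-L. Gervais, *The quantum group structure associated with non-linearly extended Virasoro algebras*, Comm. Math. Phys. 134 (1990).
* [Gi] V. Ginzburg, *Perverse sheaves and $\mathbb C^*$-actions*, J. Amer. Math. Soc. 4 (1991).
* [GL] J. Graham, G. Lehrer, *Cellular algebras*, Invent. Math. 123 (1996).
* [Gr] I. Grojnowski, *Affine $\widehat{sl}_p$ controls the representation theory of the symmetric group and related Hecke algebras*, arXiv:math/9907129.
* [HMSW] J. Hu, A. Mathas, L. Shi, B. Webster, *The center conjecture for cyclotomic Hecke algebras and cohomology of quiver varieties*, arXiv:2610.25101.
* [J] G. Johnson, *Cremmer–Gervais r-matrices and the Cherednik algebras of type $GL_2$*, arXiv:0910.5505.
* [JMW] D. Juteau, C. Mautner, G. Williamson, *Parity sheaves*, J. Amer. Math. Soc. 27 (2014).
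* [KL] D. Kazhdan, G. Lusztig, *Schubert varieties and Poincaré duality*, Proc. Sympos. Pure Math. 36 (1980).
* [LV] A. Lacabanne, P. Vaz, *Schur–Weyl duality, Verma modules, and row quotients of Ariki–Koike algebras*, arXiv:2004.01065.
* [LP] N. Libedinsky, D. Plaza, *Blob algebra approach to modular representation theory*, arXiv:1801.07200.
* [LR] D. Lobos, S. Ryom-Hansen, *Graded cellular basis and Jucys–Murphy elements for generalized blob algebras*, arXiv:1812.11143.
* [M] P. Martin, *A faithful tensor space representation for the blob algebra*, arXiv:math/0312377.
* [MR] P. Martin, S. Ryom-Hansen, *Virtual algebraic Lie theory: tilting modules and Ringel duals for blob algebras*, Proc. London Math. Soc. 89 (2004).
* [MW] P. Martin, D. Woodcock, *Generalized blob algebras and alcove geometry*, arXiv:math/0205263.
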